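\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\re}{\operatorname{Re}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of the refined Shire theorem]
{A short proof of the B\o gvad--H\"agg refinement of P\'olya's Shire theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a rational function $Q$ with at least two distinct poles, B\o gvad and H\"agg showed that the zero-counting measures of $Q^{(n)}$ tend to an explicit probability measure on the Voronoi diagram of the poles, and that the logarithmic potentials converge in $L^1_{loc}$. We give a short proof, for poles of arbitrary order, that uses no uniform estimate of the derivatives and no theory of subharmonic functions. The mass of the limit measure is found by counting rays, and its potential by writing one integral in polar coordinates in two ways.
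\end{abstract}

\maketitle

\section{Introduction}

By P\'olya's Shire theorem \cite{Po}, repeated differentiation drives the zeroes of a meromorphic function towards the Voronoi diagram of its poles. For rational functions, B\o gvad and H\"agg \cite{BH} determined how the zeroes are distributed along the diagram. The purpose of this note is to derive their theorem from partial fractions and elementary integration theory.

The \emph{zero-counting measure} of a rational function with zeroes $\zeta_1,\dotsc,\zeta_m\in\bC$, repeated according to multiplicity, is $\frac1m\sum_l\delta_{\zeta_l}$. The \emph{logarithmic potential} of a measure $\nu$ is $L_\nu(z):=\int\log|z-\zeta|\diff\nu(\zeta)$. For a set $S=\{z_1,\dotsc,z_d\}$ of $d\ge2$ points, let $V_{jk}$ be the Voronoi edge between $z_j$ and $z_k$ (see Section \ref{sec:def}), let $\diff s$ denote length measure, and put
\begin{equation}\label{eq:mu}
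\mu_S:=\frac{1}{2\pi(d-1)}\sum_{j<k}\frac{|z_j-z_k|}{|(\zeta-z_j)(\zeta-z_k)|}\diff s\Big|_{V_{jk}}.
\end{equation}

\begin{theorem}[B\o gvad--H\"agg]\label{th:main}
Let $Q$ be a rational function whose distinct poles in $\bC$, of arbitrary orders, are $z_1,\dotsc,z_d$, where $d\ge2$. Let $\mu_n$ be the zero-counting measure of $Q^{(n)}$. Then

\noindent(i) $\mu_S$ is a probability measure, and $\mu_n\to\mu_S$ weakly.

\noindent(ii) $L_{\mu_n}\to L_{\mu_S}$ in $L^1_{loc}(\bC)$, and $L_{\mu_S}$ is the function
$$
\Psi(z):=\frac1{d-1}\Big(\log|\tilde P(z)|+\max_{j}\log|z-z_j|^{-1}\Big),\qquad \tilde P(z):=\prod_{j=1}^d(z-z_j).
$$
\end{theorem}

The convergence $L_{\mu_n}(z)\to\Psi(z)$ at a fixed point off the diagram is the easy part, and essentially goes back to P\'olya. The work lies in passing to $L^1_{loc}$, although the zeroes are unbounded, and in relating $\Psi$ to $\mu_S$. In \cite{BH} the first is done by means of uniform convergence inside the cells, a bound on the growth of the zeroes, and integral estimates near the diagram. For the second, $\Delta\Psi$ is computed by Stokes' theorem, its mass by contour integration, and its potential by an estimate at infinity and Liouville's theorem. H\"agg \cite{Ha} follows the same plan for a wider class of functions. The simplest treatment known to us is that of Nyandwi, H\"agg, Kurujyibwami and Uwimbabazi \cite{NHKU}, for simple poles and more general operators. They bound the potentials locally uniformly from above, by Cauchy's estimates and the maximum principle, and then apply the compactness theorem for subharmonic functions. Their $\mu_S$ is defined as $\Delta\Psi/2\pi$, so that \eqref{eq:mu} and the identity $L_{\mu_S}=\Psi$ still rest on \cite{BH}.

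Both steps are replaced here. The first requires no information about $Q$ at all: for potentials of zero-counting measures, convergence a.e.\ always implies convergence in $L^1_{loc}$ (Lemma \ref{lem:auto}). For the second, we compute the mass and the potential of $\mu_S$ directly from \eqref{eq:mu}, without first finding $\Delta\Psi$ (Proposition \ref{prop:pot}).

Several ingredients are borrowed. The interpretation of $\mu_S$ by angles seen from the poles appears in the work of B\o gvad, Shapiro, Tahar and Warakkagun \cite{BSTW}. Our double evaluation of an integral is a form of Green's identity, and integration along rays up to the cut locus is the usual way of handling distance functions in Riemannian geometry. Reading off degrees and leading coefficients at infinity is done by H\"agg and Shapiro \cite[Section 3.3]{HS}. Lemma \ref{lem:auto} adapts the use of square integrability of the logarithm in random matrix theory, see \cite{TV} and \cite[Section 2.8]{Tao}; a standard renormalization of the kernel and Fatou's lemma let us do without any hypothesis on the size of the zeroes. No result from these sources is assumed below.

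The proof consists of Sections \ref{sec:vor} and \ref{sec:proof}. Section \ref{sec:ex} is an illustration, and the last section contains two by-products.

\section{Voronoi diagrams and the potential of $\mu_S$}\label{sec:vor}

\subsection{Definition}\label{sec:def}
Let $\Phi(z):=\min_j|z-z_j|$. The \emph{cell} $V_j:=\{z:|z-z_j|=\Phi(z)\}$ is an intersection of $d-1$ closed half-planes, and has $z_j$ in its interior. Its boundary is the union of the \emph{edges} $V_{jk}:=V_j\cap V_k$, $k\neq j$, any two of which share at most one point. The edge $V_{jk}$, which may be empty or a point, lies on the perpendicular bisector of $[z_j,z_k]$. The union $\Vor_S$ of all edges is thus a null set for planar Lebesgue measure $\lambda$.

\subsection{The function $\Psi$}
We have
$$
(d-1)\Psi(z)=\log|\tilde P(z)|-\log\Phi(z)=\max_j\sum_{k\ne j}\log|z-z_k|,
$$
and the last expression defines $\Psi$ as a continuous function on all of $\bC$. The density in \eqref{eq:mu} is bounded and $O(|\zeta|^{-2})$. Hence $\mu_S$ is finite, and the functions $\log(1+|\zeta|)$ and $\log|z-\zeta|$, for any $z$, are $\mu_S$-integrable.

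\begin{proposition}\label{prop:pot}\leavevmode
\begin{enumerate}
\item $\mu_S(\bC)=1$.
\item $L_{\mu_S}(z)=\Psi(z)$ for every $z\in\bC$.
\end{enumerate}
\end{proposition}

Both statements come from looking at the boundary of each cell from its pole.

\subsection{The measure $\mu_S$ as a sum of angles}
Let $\Theta_j$ be the set of $\theta\in[0,2\pi)$ for which the ray $z_j+te^{i\theta}$, $t\ge0$, leaves $V_j$, and let $w_j(\theta)$ be its point of exit. By convexity, $w_j$ is a bijection from $\Theta_j$ onto $\partial V_j$.

\begin{lemma}\label{lem:angle}
For every $\mu_S$-integrable function $g$,
$$
(d-1)\int g\diff\mu_S=\sum_{j=1}^d\frac1{2\pi}\int_{\Theta_j}g(w_j(\theta))\diff\theta .
$$
\end{lemma}

\begin{proof}
Put $h=|z_j-z_k|/2$, and let $s$ be the signed distance of $\zeta=w_j(\theta)\in V_{jk}$ from $(z_j+z_k)/2$. Then $\theta=\text{const}\pm\arctan(s/h)$ modulo $2\pi$, so that
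$$
|\mathrm{d}\theta|=\frac{h\diff s}{h^2+s^2}=\frac12\,\frac{|z_j-z_k|}{|(\zeta-z_j)(\zeta-z_k)|}\diff s .
$$
Each edge is seen from two poles, and summation gives \eqref{eq:mu}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pot}}
(1) Since
$$
|z_j+te^{i\theta}-z_k|^2-t^2=|z_j-z_k|^2+2t\re\big((z_j-z_k)e^{-i\theta}\big),
$$
the ray from $z_j$ in direction $\theta$ stays in $V_j$ if and only if $\re(z_je^{-i\theta})\geq\re(z_ke^{-i\theta})$ for all $k$. Apart from finitely many directions, this holds for exactly one $j$, and so $\theta$ belongs to exactly $d-1$ of the sets $\Theta_j$. Now take $g=1$ in Lemma \ref{lem:angle}.

\smallskip
(2) Fix $z\notin S$ and $T>\max_j|z-z_j|$. Set
$$
f(\zeta):=\log\Phi(\zeta),\qquad g(\zeta):=\log\min\{|\zeta-z|,T\}-\log T,
$$
and consider
$$
I:=\frac1{2\pi}\int_{\bC}\nabla f\cdot\nabla g\diff\lambda .
$$
Inside $V_j$, the vector $\nabla f$ points away from $z_j$ and has length $1/|\zeta-z_j|$. In the disk $|\zeta-z|<T$, the vector $\nabla g$ points away from $z$ and has length $1/|\zeta-z|$, while $g=0$ outside this disk. As $z\notin S$, the integral converges absolutely. Moreover $f$ is locally Lipschitz off $S$ and $g$ is locally Lipschitz off $z$, so the fundamental theorem of calculus applies on almost every ray below.

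In the polar coordinates $\zeta=z+te^{i\theta}$, the Jacobian $t$ cancels the length of $\nabla g$, and $\nabla f\cdot\nabla g\diff\lambda=\partial_tf\diff t\diff\theta$ for $t<T$. Since $\Phi(z+Te^{i\theta})=T+O(1)$ uniformly in $\theta$, we get, as $T\to\infty$,
\begin{equation}\label{eq:first}
I=\frac1{2\pi}\int_0^{2\pi}f(z+Te^{i\theta})\diff\theta-f(z)=\log T-\log\Phi(z)+o(1).
\end{equation}

In the polar coordinates $\zeta=z_j+te^{i\theta}$ on $V_j$, we have in the same way $\nabla f\cdot\nabla g\diff\lambda=\partial_tg\diff t\diff\theta$. The integral in $t$ is $g(w_j(\theta))-g(z_j)$ if $\theta\in\Theta_j$, and $-g(z_j)$ otherwise. Summing over $j$, and using Lemma \ref{lem:angle} and then (1),
\begin{equation}\label{eq:second}
\begin{split}
I&=(d-1)\int g\diff\mu_S-\sum_{j=1}^dg(z_j)\\
&=(d-1)\int\log\min\{|\zeta-z|,T\}\diff\mu_S(\zeta)-\log|\tilde P(z)|+\log T.
\end{split}
\end{equation}
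Equate \eqref{eq:first} and \eqref{eq:second}, cancel $\log T$, and let $T\to\infty$. Monotone convergence gives
$$
(d-1)L_{\mu_S}(z)=\log|\tilde P(z)|-\log\Phi(z)=(d-1)\Psi(z).
$$
The equality extends to $z\in S$ by continuity, since $S$ has positive distance from the support of $\mu_S$. \qed

\section{An example with two poles}\label{sec:ex}

Take P\'olya's example $Q=1/(1+z^2)$, where $S=\{\pm i\}$ and the diagram is the real axis. For $0<\theta<\pi$, the ray from $-i$ in direction $\theta$ leaves its cell at $\cot\theta$, while the parallel ray from $i$ never leaves. For $\pi<\theta<2\pi$ the roles are reversed. Thus $\mu_S$ is the image of $\diff\theta/\pi$ on $(0,\pi)$ under $\cot$, and Proposition \ref{prop:pot} becomes the familiar formula
$$
\frac1\pi\int_{-\infty}^\infty\frac{\log|z-x|}{1+x^2}\diff x=\log\max\{|z-i|,|z+i|\}.
$$
The zeroes of $Q^{(n)}$ solve $(z+i)^{n+1}=(z-i)^{n+1}$, and so are the exit points $\cot\frac{l\pi}{n+1}$, $l=1,\dotsc,n$, of equally spaced rays. The largest is about $n/\pi$. Already here, no compact set carries all the $\mu_n$.

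\section{Proof of the theorem}\label{sec:proof}

We first find the limit of $L_{\mu_n}$ at a fixed point off the diagram. We then show that convergence in $L^1_{loc}$ follows automatically, and conclude by Proposition \ref{prop:pot}.

\subsection{Derivatives of a rational function}
The polynomial part of $Q$ affects only finitely many derivatives, so we may assume that
$$
Q(z)=\sum_{j=1}^d\sum_{l=1}^{r_j}\frac{a_{jl}}{(z-z_j)^{l}},\qquad a_{jr_j}\ne0 .
$$
Its Laurent series at infinity then begins with a term $cz^{-q}$, where $c\ne0$ and $q\ge1$. Put $F_n:=(-1)^nQ^{(n)}/n!$. Termwise differentiation of the two expansions gives
\begin{equation}\label{eq:poles}
F_n(z)=\sum_{j=1}^d\frac{p_j(n,z)}{(z-z_j)^{n}},\qquad p_j(n,z):=\sum_{l=1}^{r_j}\binom{n+l-1}{l-1}\frac{a_{jl}}{(z-z_j)^l},
\end{equation}
and, for fixed $n$ and $z\to\infty$,
\begin{equation}\label{eq:infty}
F_n(z)\sim\alpha_nz^{-n-q},\qquad\alpha_n:=c\binom{n+q-1}{q-1}.
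\end{equation}
Observe that $\alpha_n$, and $p_j(n,z)$ for fixed $z\notin S$, are non-zero polynomials in $n$, of degrees $q-1$ and $r_j-1$.

\begin{proposition}\label{prop:point}
If $z\notin S\cup\Vor_S$, then $L_{\mu_n}(z)\to\Psi(z)$.
\end{proposition}

\begin{proof}
Let $P:=\prod_j(z-z_j)^{r_j}$. The pole of $F_n$ at $z_j$ has order exactly $r_j+n$, so $R_n:=P\tilde P^nF_n/\alpha_n$ is a polynomial with the same zeroes as $Q^{(n)}$. By \eqref{eq:infty} it is monic, of degree $m_n=(d-1)n+\deg P-q$. Hence
\begin{equation}\label{eq:L}
L_{\mu_n}=\frac{\log|R_n|}{m_n}=\frac n{m_n}\Big(\log|\tilde P|+\frac1n\log|F_n|+\frac1n\log\Big|\frac P{\alpha_n}\Big|\Big).
\end{equation}
Let $z_j$ be the unique pole nearest to $z$. By \eqref{eq:poles}, $(z-z_j)^nF_n(z)=p_j(n,z)+o(1)$, because the other terms decay exponentially. Therefore $\frac1n\log|F_n(z)|\to-\log|z-z_j|=-\log\Phi(z)$. The last term in \eqref{eq:L} tends to $0$ at $z$, and $n/m_n\to1/(d-1)$.
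\end{proof}

\subsection{From convergence almost everywhere to convergence in $L^1_{loc}$}

\begin{lemma}\label{lem:auto}
Let $\nu_n$ be the zero-counting measures of any sequence of non-constant polynomials. If $L_{\nu_n}$ converges a.e.\ to a finite limit $u$, then $L_{\nu_n}\to u$ in $L^1_{loc}(\bC)$.
\end{lemma}

\begin{proof}
Fix a disk $D=\{|z|<\rho\}$, and let $\|\cdot\|$ be the norm of $L^2(D)$ in the variable $z$. There is a constant $C$ such that
\begin{equation}\label{eq:kernel}
\Big\|\log\frac{|z-\zeta|}{1+|\zeta|}\Big\|\le C\qquad\text{for all }\zeta\in\bC.
\end{equation}
Indeed, for $|\zeta|\ge2\rho+1$ the quotient lies between $1/2$ and $2$. For the remaining $\zeta$, the term $\log(1+|\zeta|)$ is bounded, and $\log|w|$ is square integrable on $|w|<3\rho+1$.

Averaging \eqref{eq:kernel} over the zeroes, we obtain by the triangle inequality
$$
\|L_{\nu_n}-c_n\|\le C,\qquad c_n:=\int\log(1+|\zeta|)\diff\nu_n(\zeta)\geq 0.
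$$
The numbers $c_n$ are bounded, since otherwise $|L_{\nu_n}-c_n|\to\infty$ a.e.\ along a subsequence, contradicting Fatou's lemma. So $\|L_{\nu_n}\|$ is bounded, and $\|u\|<\infty$ by Fatou's lemma again. Thus $h_n:=|L_{\nu_n}-u|$ tends to $0$ a.e., and $\|h_n\|\le M$ for some $M$. For any $A>0$ we have $h_n\le\min\{h_n,A\}+h_n^2/A$, and bounded convergence yields $\limsup_n\int_Dh_n\diff\lambda\le M^2/A$. Let $A\to\infty$.
\end{proof}

\subsection{Proof of the main theorem}
By Proposition \ref{prop:point} and Lemma \ref{lem:auto}, $L_{\mu_n}\to\Psi$ in $L^1_{loc}$, and $\Psi=L_{\mu_S}$ by Proposition \ref{prop:pot}\,(2). This is (ii).

For (i), let $\varphi\in C_c^\infty(\bC)$, and integrate the classical identity
$$
\varphi(\zeta)=\frac1{2\pi}\int\log|z-\zeta|\,\Delta\varphi(z)\diff\lambda(z)
$$
against $\mu_n$ and against $\mu_S$. Fubini's theorem applies by \eqref{eq:kernel}, since $\log(1+|\zeta|)$ is integrable for each of these measures. By (ii),
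$$
\int\varphi\diff\mu_n=\frac1{2\pi}\int L_{\mu_n}\Delta\varphi\diff\lambda\longrightarrow\frac1{2\pi}\int L_{\mu_S}\Delta\varphi\diff\lambda=\int\varphi\diff\mu_S .
$$
The $\mu_n$ are probability measures, and so is $\mu_S$ by Proposition \ref{prop:pot}\,(1). The convergence therefore extends to all bounded continuous $\varphi$. \qed

\section{Some variants}

\subsection{Other exponents}
The convergence in Lemma \ref{lem:auto}, and hence in Theorem \ref{th:main}\,(ii), holds in $L^p_{loc}$ for $1\le p<\infty$. To see this, repeat the proof with the norm of $L^{2p}(D)$, and end with $h_n^p\le\min\{h_n,A\}^p+h_n^{2p}/A^p$.

\subsection{Lemniscates}
Let $P_1,\dotsc,P_d$ be distinct monic polynomials with largest degree $N\ge1$, and let $\nu_n$ be the zero-counting measure of $P_1^n+\dotsb+P_d^n$. In \cite[Section 7.1]{BH} the $L^1_{loc}$-convergence of $L_{\nu_n}$ is obtained when only one $P_j$ has degree $N$, and this restriction is expected to be unnecessary, at least generically. It can always be dropped. The sum has degree $Nn$ and a leading coefficient independent of $n$. Each $|P_j|^2-|P_k|^2$, $j\neq k$, is a non-zero polynomial in two real variables, so at almost every point one $|P_j|$ exceeds all the others. Hence
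$$
L_{\nu_n}\to\frac1N\max_j\log|P_j|
$$
a.e., and by Lemma \ref{lem:auto} also in $L^1_{loc}$. The compactness method of \cite{NHKU} would give this as well.

\end{document}
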